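\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Down}{{\downarrow}}
\newcommand{\Cell}[2]{\langle #1 \mid #2 \rangle}

\title{Two families of lattices with polynomially bounded homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Lov\'asz and Stanley asks how large the M\"obius function of a lattice with
$N$ elements can be. A polynomial bound is established for two families of lattices, with
no assumption of gradedness or shellability. In the first, joining with an atom climbs at
most $d$ steps. The second consists of lattices of words, closed under componentwise
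maximum, whose atoms have at most $d$ nonzero letters. In both, the Betti numbers of all
lower intervals sum to at most $N^{120\log_2(2d)}$. Consequently, the total Betti number of
the complement of an arrangement of subspaces of bounded codimension is polynomial in the
number of intersections, independently of the ambient dimension. A similar bound holds for
monomial ideals. The problem for arbitrary lattices is left open.
\end{abstract}

\section*{Introduction}
The M\"obius function is one of the basic invariants of a finite lattice. It counts the
regions of a real hyperplane arrangement and gives the coefficients of inclusion-exclusion
formulas. The homology groups which refine it describe complements of subspace
arrangements~\cite{GM88} and free resolutions of monomial ideals~\cite{GPW99}. Its possible
size is nevertheless poorly understood. Following a suggestion of Lov\'asz,
Stanley~\cite[exercises of Chapter~3]{Sta12} asks for its largest absolute value on a
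lattice with $N$ elements. Lattices of subspaces over a finite field reach $N^{2-o(1)}$, and
he suggests that this is the truth. Ziegler~\cite{Zie91} solved the problem for bounded
posets, where the answer is exponential, and obtained a subexponential bound for lattices.
The short inclusion-exclusion formulas of Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a, and
Tancer~\cite{GMPST15} imply the bound $N^{O(\log^2 N)}$. To our knowledge, no polynomial
bound is known for arbitrary lattices.

We come to this problem from the cliff posets of Combe and Giraudo~\cite{CG20}, which are
sets of words ordered componentwise. Their straight and coated subposets, among them the
hill and canyon lattices, have EL-labelings with at most one weakly decreasing chain in each
interval. The M\"obius function therefore takes only the values $0$ and $\pm 1$ there. On the
other hand, every finite lattice is a subposet of a cliff poset. It is natural to look for
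local conditions which keep the M\"obius function small without prescribing the topology.

We give two such conditions. The \emph{defect} of a lattice is the greatest length of an
interval $[x, x\vee a]$, where $a$ is an atom. The \emph{support} of a word is the set of
positions of its nonzero letters. For $d \geq 1$, set
\[
    e(d) := 120\log_2(2d)
    \qquad\text{and}\qquad
    e'(d) := \min\{4d,\, e(d)\}.
\]
Our results are summarized below, where $N$ is always the size of the relevant lattice.
\begin{center}\small
\begin{tabular}{|l|l|c|}\hline
{\bf Object} & {\bf Sum of the Betti numbers of} & {\bf Bound}\\ \hline\hline
Lattice of defect at most $d$ & all lower intervals & $N^{e'(d)}$\\ \hline
Subspaces of codimension at most $d$ & the complement of their union & $N^{e'(d)}$\\ \hline
Join-closed cliffs, atoms with supports of size $\leq d$ & all lower intervals & $N^{e(d)}$\\ \hline
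Monomials involving at most $d$ variables each & the quotient by their ideal & $N^{e(d)}$\\ \hline
\end{tabular}
\end{center}
Each quantity in the middle column is at least $\sum_v|\mu(\hat0,v)|$. The exponents depend
neither on the length of the lattice nor on its number of atoms. Already for $d=2$, these
lattices need not be graded, and their homology can be spread over many degrees. We do not
solve the problem of Lov\'asz and Stanley in general: our exponent is larger than $2$, and it
grows logarithmically with $d$.

The proof is by deletion and contraction on the Taylor complex~\cite{Tay66}. The closest
earlier methods are Lyubeznik's resolution~\cite{Lyu88} and the broken circuit theory of
Blass and Sagan~\cite{BS97}. The new ingredient is an interpolation inequality. Given an atom
$a\leq v$, the homology at $v$ is controlled by that of the elements $x<v$ with $x\vee a=v$.
Either this homology is spread over many such $x$, or a substantial part of it reappears
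above $a$ once some atoms are discarded. The inequality expresses this alternative as a
geometric mean, and an induction by the Cauchy--Schwarz inequality then loses nothing.

Section~\ref{sec:general} sets up the two families and the complexes computing their
homology. Section~\ref{sec:thin} proves the interpolation inequality.
Section~\ref{sec:bounds} deduces the bounds and applies them to polymatroids, subspace
arrangements, and monomial ideals.

\paragraph{Notation and conventions.}
Lattices are finite, with least element $\hat0$. A chain with $k+1$ elements has length $k$,
and the length of an interval is that of its longest chain. We write $\Down z$ for
$\{y : y\leq z\}$. A subset $X$ is \emph{convex} if $x\leq y\leq z$ and $x,z\in X$ imply
$y\in X$. A \emph{lower set of $X$} is a subset of $X$ closed downwards within $X$. Homology
has coefficients in an arbitrary fixed field $\K$. We often use
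$(\sum_i c_i)^q\leq\sum_i c_i^q$, valid for $c_i\geq0$ and $0<q\leq1$.

\section{Lattices and labeled complexes}\label{sec:general}

\subsection{Betti numbers, defect, and cliffs}
Let $S$ be a lattice. For $v>\hat0$, let $\beta_S(v)$ be the total dimension of the reduced
homology of the order complex of the open interval $(\hat0,v)$. This is $1$ when $v$ is an
atom. Set $\beta_S(\hat0):=1$ and $\beta(S):=\sum_{v\in S}\beta_S(v)$. By Hall's theorem,
$\mu(\hat0,v)$ is the reduced Euler characteristic of $(\hat0,v)$. Hence
\begin{equation}\label{equ:hall}
    \sum_{v\in S}|\mu(\hat0,v)|\leq\beta(S).
\end{equation}

Upper semimodular lattices have defect at most $1$. For instance, the lattice of subspaces of
$\mathbb{F}_2^k$ has defect $1$, has $2^{k^2/4+O(1)}$ elements, and has M\"obius number
$\pm2^{k(k-1)/2}$. So no exponent smaller than $2$ is valid for lattices of bounded defect.
The pentagon has defect $2$.

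Given a map $\delta$ from the positive integers to the nonnegative integers, the \emph{cliff
poset} $\Cl_\delta(n)$ of~\cite{CG20} consists of the words $x_1\dots x_n$ with
$0\leq x_i\leq\delta(i)$, ordered componentwise. A subset $S$ of a lattice $L$ is
\emph{join-closed} if it contains $\hat0$ and is stable under the join of $L$. It is then a
lattice with the same join. Every lattice $S$ is isomorphic to a join-closed set of cliffs:
send $x$ to the binary word, indexed by $y\in S$, which has a $1$ exactly when $x\not\leq y$.

Bounding the supports of the atoms does not bound the defect. For instance, the joins of the
two-letter words $(i,k-i)$, $0\leq i\leq k$, form a lattice of defect $k$. Neither condition
forces a simple topology. Indeed, the unions of edges of a graph without isolated vertices
form a lattice satisfying both conditions with $d=2$. By Hochster's formula and~\cite{GPW99},
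the reduced Betti numbers of its proper part are those of the independence complex of the
graph, up to a reversal and a shift. Every finite simplicial complex is homeomorphic to an
independence complex.

\subsection{Labeled complexes}
From now on, $L$ is a lattice, $S$ is a join-closed subset of $L$, and $G$ is the set of
atoms of $S$. The case $S=L$ is allowed.

Let $u\in S$ and $R\subseteq G$. Consider the augmented chain complex of the full simplex on
$R$. Its basis consists of all subsets $\sigma\subseteq R$, including the empty one. The
\emph{label} of $\sigma$ is $u\vee\bigvee\sigma\in S$. For a convex subset $X$ of $L$, the
subsets with label in $X$ span a subquotient complex, whose differential drops the faces with
label outside $X$. Let $h_{u,R}(X)$ be the total dimension of its homology. We write
$h_{u,R}(x)$ for $h_{u,R}(\{x\})$; this number vanishes if $x\notin S$.

\begin{Lemma}\label{lem:complexes}
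Write $h=h_{u,R}$, and let $X\subseteq L$ be convex.
\begin{enumerate}
\item[(i)] If $X'$ is a lower set of $X$, then each of $h(X)$, $h(X')$, and
$h(X\setminus X')$ is at most the sum of the other two. In particular,
$h(X)\leq\sum_{x\in X}h(x)$.
\item[(ii)] If $z\in L$ and $z\geq u$, then $h(X\cap\Down z)=h_{u,R\cap\Down z}(X)$.
\item[(iii)] If $a\in G$ and $v\in L$, then
$h_{u\vee a,R}(v)=h(\{x\geq u : x\vee a=v\})$.
\item[(iv)] If $v\in S$, then $h_{\hat0,G}(v)=\beta_S(v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), the complex of $X'$ is a subcomplex of that of $X$, and the quotient is that of
$X\setminus X'$. The long exact sequence gives the three inequalities. The last assertion
follows by adding the elements of $X$ along a linear extension. In (ii) and in (iii), the two
complexes have the same basis and the same differential.

Point (iv) is clear for $v=\hat0$. Otherwise, the complex is the quotient of the acyclic
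complex of the full simplex on $G\cap\Down v$ by that of
$\{\sigma\subseteq G:\bigvee\sigma<v\}$. The crosscut theorem~\cite[Theorem~10.8]{Bjo95}
states that this last simplicial complex is homotopy equivalent to the open interval
$(\hat0,v)$ of $S$.
\end{proof}

\section{Thin sets and interpolation}\label{sec:thin}

A convex subset $U$ of $L$ is \emph{$d$-thin} if at least one of the following holds:
\begin{enumerate}
\item[(T1)] every chain of $U$ has at most $d$ elements;
\item[(T2)] $U$ is a lower set of an interval of $L$ isomorphic to a product of $d$ chains.
\end{enumerate}
Chains with a single element are allowed in (T2). Throughout this section, we fix a nonempty
$d$-thin set $U$, a function $h=h_{u,R}$, and a number $P$ such that
\begin{equation}\label{equ:P}
    h(U\cap\Down z)\leq P\qquad\text{for all } z\in U.
\end{equation}
We set $\ell:=\log_2(2d)\geq1$. The \emph{height} of $z\in U$ is the greatest number of
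elements in a chain of $U\cap\Down z$. The aim is to bound $h(U)$.

\subsection{Cells}
For $z\in L$ and $C\subseteq L$, define the \emph{cell}
\[
    \Cell{z}{C}:=\{y\in U : y\leq z\text{, and } y\not\leq c\text{ for all } c\in C\}.
\]
Cells are convex. We only use elements $z$ lying weakly below an element of $U$. If such a
$z$ is not in $U$, then all its cells are empty, by convexity of $U$. For real $t\geq0$, let
\[
    \Phi(t):=\max\{h\Cell{z}{C} : z\in U,\ C\subseteq L,\ \#C\leq t\}.
\]
The cell $\Cell{z\wedge c}{D}$ is a lower set of $\Cell{z}{D}$, with complement
$\Cell{z}{D\cup\{c\}}$. Applying Lemma~\ref{lem:complexes}(i) repeatedly gives
\begin{equation}\label{equ:expansion}
    h\Cell{z}{D\cup\{c_1,\dots,c_k\}}
    \leq h\Cell{z}{D}+\sum_{i=1}^k h\Cell{z\wedge c_i}{D\cup\{c_1,\dots,c_{i-1}\}}.
\end{equation}

\begin{Lemma}\label{lem:cells}
For all $t\geq0$, one has $\Phi(t)\leq2^tP$ and $\Phi(t)\leq(2t+2)^dP$.
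\end{Lemma}

\begin{proof}
The first bound follows from~\eqref{equ:P} and from the case $k=1$ of~\eqref{equ:expansion},
by induction on $\#C$. For the second, let $z\in U$ and $\#C\leq t$.

Assume (T1). We show that $h\Cell{z}{C}\leq(t+1)^jP$ when $z$ has height at most $j$. If
$z\leq c$ for some $c\in C$, the cell is empty. Otherwise, apply~\eqref{equ:expansion} with
$D=\emptyset$. Each $z\wedge c_i$ is outside $U$ or has smaller height than $z$. By
induction, $h\Cell{z}{C}\leq P+t(t+1)^{j-1}P\leq(t+1)^jP$.

Assume (T2), and identify the interval with a product of $d$ integer intervals starting at
$0$. Replace each $c\in C$ by $z\wedge c$, and discard it if the result is outside $U$. The
cell does not change. For each coordinate $i$, cut $[0,z_i]$ just after the $i$-th coordinate
of each element of $C$. This divides $U\cap\Down z$ into at most $(t+1)^d$ boxes, and our cell
is a union of some of them.

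A box $\prod_i[p_i,w_i]$ is itself a cell $\Cell{w}{C'}$ with $\#C'\leq d$: for each $i$ with
$p_i>0$, put in $C'$ the element obtained from $w$ by lowering its $i$-th coordinate to
$p_i-1$. So $h$ is at most $2^dP$ on each box. When the boxes of our cell are listed in
lexicographic order, each initial union is a lower set of the cell. We conclude by
Lemma~\ref{lem:complexes}(i).
\end{proof}

\subsection{Sparse inversion}
We now suppose that most of the homology is carried by few elements. Let $X\subseteq U$, and
let $s\geq8$ and $\varepsilon\geq0$ be real numbers such that
\begin{equation}\label{equ:sparse}
    \#X\leq s\qquad\text{and}\qquad\sum_{x\in U\setminus X}h(x)\leq\varepsilon.
\end{equation}
Then $h$ is at most $\varepsilon$ on every convex subset of $U$ disjoint from $X$. Set
$\Psi(t):=\max\{\Phi(t),\varepsilon\}$.

The next lemma shortens the list $C$ defining a cell. Its distinction between frequent and
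rare elements is in the spirit of the greedy identification of Wigderson and
Yehudayoff~\cite{WY16}. We then iterate it by taking square roots, a scheme familiar from the
construction of hitting sets~\cite{FSS14}.

\begin{Lemma}\label{lem:reduction}
For all $t\geq0$ and $m>1$, one has
$\Psi(t)\leq(t+1)^{1+\log_m s}\,\Psi(m\ln s)$.
\end{Lemma}

\begin{proof}
Let $Q:=\Psi(m\ln s)$. Consider triples $(z,C,D)$ with $\#C\leq t$, and put
$r:=\#(X\cap\Cell{z}{D})$. Call a triple \emph{admissible} if $r=0$ or
$\#D+m\ln r\leq m\ln s$. We prove by induction on $j\geq0$ that every admissible triple with
$r<m^j$ satisfies
\begin{equation}\label{equ:claim}
    h\Cell{z}{C\cup D}\leq(t+1)^jQ.
\end{equation}
If $r=0$, the cell is disjoint from $X$, and the left side is at most $\varepsilon\leq Q$.
This includes the case $j=0$.

Let $r\geq1$. Suppose that some $c\in C$ lies weakly above at least $r/m$ elements of
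$X\cap\Cell{z}{D}$. Move it from $C$ to $D$. The set $C\cup D$ is unchanged, $\#D$ grows by at
most $1$, and $r$ becomes at most $r(1-1/m)$. Since $m\ln(1-1/m)\leq-1$, the triple remains
admissible.

By repeating this move, we may assume that $r\geq1$ and that each $c\in C$ lies weakly above
fewer than $r/m$ of these elements. Apply~\eqref{equ:expansion} to $C=\{c_1,\dots,c_k\}$. The
term $h\Cell{z}{D}$ is at most $Q$, because $\#D\leq m\ln s$. Each triple
$(z\wedge c_i,\{c_1,\dots,c_{i-1}\},D)$ is admissible, and its parameter is less than
$r/m<m^{j-1}$. The total is therefore at most $Q+t(t+1)^{j-1}Q\leq(t+1)^jQ$, which
proves~\eqref{equ:claim}.

The lemma follows by taking $D=\emptyset$ and $j=1+\lfloor\log_m s\rfloor$.
\end{proof}

\begin{Proposition}\label{prop:inversion}
Under~\eqref{equ:sparse}, every $x\in X$ satisfies
$h(x)\leq2s^{18\ell}\max\{P,\varepsilon\}$.
\end{Proposition}

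\begin{proof}
Let $E:=\max\{P,\varepsilon\}$. For $i\geq0$, put $m_i:=s^{1/2^i}$ and $t_i:=m_i\ln s$. Note
that $\ln s>2$.

With $C:=\{y\in X:y<x\}$, the cell $\Cell{x}{C}$ consists of $x$ and of a lower set disjoint
from $X$. Since $\#C\leq s\leq t_0$, Lemma~\ref{lem:complexes}(i) gives
$h(x)\leq\Phi(t_0)+\varepsilon\leq2\Psi(t_0)$. It remains to show that
$\Psi(t_0)\leq s^{18\ell}E$.

Let $k$ be the least nonnegative integer such that $2^k\geq d$ or $m_k<\ln s$. Then $2^k<2d$,
so $k<\ell$. For $i<k$, we have $m_i\geq\ln s>2$, and thus $t_i+1\leq m_i^3$.
Lemma~\ref{lem:reduction} with $m=m_{i+1}$ yields
\[
    \Psi(t_i)\leq m_i^{3(1+2^{i+1})}\,\Psi(t_{i+1})\leq s^9\,\Psi(t_{i+1}).
\]
Hence $\Psi(t_0)\leq s^{9\ell}\Psi(t_k)$, and it suffices to prove that
$\Psi(t_k)\leq s^{9\ell}E$.

If $m_k\geq\ln s$, then $2^k\geq d$ and $2t_k+2\leq m_k^4$. By Lemma~\ref{lem:cells},
$\Psi(t_k)\leq m_k^{4d}E\leq s^4E$.

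If $m_k<\ln s$, then
\[
    \ln s=2^k\ln m_k<2d\ln\ln s\leq2d\sqrt{\ln s},
\]
so that $\ln s<(2d)^2$. Therefore $t_k+1<(2d)^4+1\leq2^{5\ell}$. We apply
Lemma~\ref{lem:reduction} with $m=2$, and then the first bound of Lemma~\ref{lem:cells}. As
$2s\leq s^{4/3}$, we obtain
\[
    \Psi(t_k)\leq(2s)^{5\ell}\,2^{2\ln s}E\leq s^{7\ell+2}E\leq s^{9\ell}E.\qedhere
\]
\end{proof}

\subsection{The interpolation inequality}
No sparsity is assumed in the next statement, and the size of $U$ does not appear in it.

\begin{Proposition}\label{prop:interpolation}
Let $q=1/(60\ell)$. If $U$ satisfies \emph{(T1)}, one may also take $q=1/(2d)$. Then, with
$A:=\sum_{x\in U}h(x)^q$,
\[
    h(U)^q\leq2\sqrt{A\,P^q}.
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:complexes}(i) and~\eqref{equ:P}, we have $h(U)^q\leq A$ and
\begin{equation}\label{equ:triangular}
    h(x)\leq P+\sum_{y\in U,\ y<x}h(y)\qquad\text{for all } x\in U.
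\end{equation}
If $P=0$, then~\eqref{equ:triangular} shows by induction that $A=0$. If $A\leq P^q$, then
$h(U)^q\leq A\leq\sqrt{AP^q}$. So assume that $P>0$ and that $\rho:=A/P^q$ is greater than
$1$. We must show that $h(U)^q\leq2\rho^{1/2}P^q$.

Let $q=1/(60\ell)$ and $X:=\{x\in U:h(x)>P\}$. Then $\#X\leq\rho$, and
\[
    \sum_{x\in U\setminus X}h(x)\leq P^{1-q}A=\rho P.
\]
Thus~\eqref{equ:sparse} holds with $s=8\rho$ and $\varepsilon=\rho P\geq P$. By
Proposition~\ref{prop:inversion},
\[
    h(U)\leq\sum_{x\in U}h(x)\leq\left(1+2\rho s^{18\ell}\right)\rho P
    \leq s^{18\ell+2}P\leq s^{20\ell}P.
\]
Consequently $h(U)^q\leq s^{1/3}P^q=2\rho^{1/3}P^q\leq2\rho^{1/2}P^q$.

Assume now (T1), and let $q=1/(2d)$. Put $M:=A^{1/q}$ and $\pi:=P/M<1$. Let $\sigma_i$ be the
sum of $h(x)/M$ over the elements $x$ of height at most $i$, so that $\sigma_0=0$.
By~\eqref{equ:triangular}, each term of $\sigma_i$ is at most $\pi+\sigma_{i-1}$. Since
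$\sum_x(h(x)/M)^q=1$, it follows that $\sigma_i\leq(\pi+\sigma_{i-1})^{1-q}$. By induction,
$\sigma_i\leq2^i\pi^{(1-q)^i}$. Finally, $(1-q)^d\geq1/2$, whence
\[
    h(U)^q\leq A\,\sigma_d^q\leq\sqrt2\,A\,\pi^{q/2}=\sqrt{2AP^q}.\qedhere
\]
\end{proof}

\section{Polynomial bounds and applications}\label{sec:bounds}

\subsection{The two families}
For $u,v\in S$ and $a\in G$ with $u\vee a\leq v$, let
\[
    U(u,a,v):=\{x\in L : u\leq x<v\text{ and } x\vee a=v\}.
\]
This set is convex, and none of its elements lies weakly above $a$. To allow atoms to be
discarded during the induction, define
\[
    g(u,v):=\max_{R\subseteq G}h_{u,R}(v).
\]
The maximizing set $R$ may depend on $v$.

\begin{Proposition}\label{prop:induction}
Assume that all the sets $U(u,a,v)$ are $d$-thin, and let $q=1/(60\log_2(2d))$. If they all
satisfy \emph{(T1)}, one may also take $q=1/(2d)$. Then
\[
    \sum_{v\in S}\beta_S(v)^q\leq(\#S)^2.
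\]
In particular, $\beta(S)\leq(\#S)^{2/q}$.
\end{Proposition}

\begin{proof}
For $u\in S$ and $B\subseteq G$, let
\[
    Y(u,B):=\{v\in S : v\geq u\text{, and } v\not\geq b\text{ for all } b\in B\}.
\]
We prove, by induction on the size of $Y=Y(u,B)$, that
\begin{equation}\label{equ:induction}
    \sum_{v\in Y}g(u,v)^q\leq(\#Y)^2.
\end{equation}
By Lemma~\ref{lem:complexes}(iv), the case $u=\hat0$, $B=\emptyset$ implies the proposition.
We may assume that $Y$ is nonempty, and then $u\in Y$.

Suppose first that every atom lying weakly below an element of $Y$ lies weakly below $u$. No
element of $Y\setminus\{u\}$ is then a label, so $g(u,v)=0$ for these elements. The complex
defining $h_{u,R}(u)$ is that of the full simplex on $R\cap\Down u$, so $g(u,u)\leq1$.
Thus~\eqref{equ:induction} holds.

Otherwise, choose an atom $a\not\leq u$ lying weakly below an element of $Y$. Then $Y$ is the
disjoint union of the two nonempty sets $Y_0:=Y(u,B\cup\{a\})$ and $Y_1:=Y(u\vee a,B)$. By
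induction,
\[
    A_0:=\sum_{x\in Y_0}g(u,x)^q\leq(\#Y_0)^2
    \qquad\text{and}\qquad
    A_1:=\sum_{v\in Y_1}g(u\vee a,v)^q\leq(\#Y_1)^2.
\]

Fix $v\in Y_1$, and choose $R$ such that $h:=h_{u,R}$ satisfies $h(v)=g(u,v)$. Write
\[
    U_v:=U(u,a,v),\qquad F_v:=U_v\cup\{v\},\qquad P_v:=g(u\vee a,v).
\]
Lemma~\ref{lem:complexes}(iii) gives $h(F_v)\leq P_v$. Since $U_v$ is a lower set of $F_v$,
\begin{equation}\label{equ:top}
    g(u,v)\leq P_v+h(U_v).
\end{equation}
Moreover, for every $z\in U_v$, points (ii) and (iii) of Lemma~\ref{lem:complexes} give
\[
    h(U_v\cap\Down z)=h(F_v\cap\Down z)=h_{u,R\cap\Down z}(F_v)
    =h_{u\vee a,R\cap\Down z}(v)\leq P_v.
\]
This is hypothesis~\eqref{equ:P} for $U_v$.

Let $W_v:=\sum_{x\in U_v\cap S}g(u,x)^q$, which is at least $\sum_{x\in U_v}h(x)^q$. From
Proposition~\ref{prop:interpolation} and~\eqref{equ:top}, we get
\[
    g(u,v)^q\leq P_v^q+2\sqrt{W_v\,P_v^q}.
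\]
This also holds when $U_v$ is empty. The sets $U_v\cap S$ are contained in $Y_0$, and they
are pairwise disjoint because $x\in U_v$ determines $v=x\vee a$. Hence
$\sum_{v\in Y_1}W_v\leq A_0$. By the Cauchy--Schwarz inequality,
\[
    \sum_{v\in Y}g(u,v)^q\leq A_0+A_1+2\sqrt{A_0A_1}
    =\left(\sqrt{A_0}+\sqrt{A_1}\right)^2\leq(\#Y)^2.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:defect}
Every lattice $S$ with $N$ elements and defect at most $d$ satisfies
\[
    \sum_{v\in S}|\mu(\hat0,v)|\leq\beta(S)\leq N^{\min\{4d,\ 120\log_2(2d)\}}.
\]
\end{Theorem}

\begin{proof}
Take $L=S$. A chain $x_1<\dots<x_k$ of $U(u,a,v)$, followed by $v$, is a chain of length $k$
in $[x_1,x_1\vee a]$. So $k\leq d$, and (T1) holds. Apply Proposition~\ref{prop:induction}
with both values of $q$, and~\eqref{equ:hall}.
\end{proof}

\begin{Theorem}\label{thm:cliffs}
Let $S$ be a join-closed subset of $\Cl_\delta(n)$ with $N$ elements, each atom of which has
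at most $d$ nonzero letters. Then, whatever $\delta$ and $n$ are,
\[
    \sum_{v\in S}|\mu(\hat0,v)|\leq\beta(S)\leq N^{120\log_2(2d)}.
\]
\end{Theorem}

\begin{proof}
Take $L=\Cl_\delta(n)$, and let $u\vee a\leq v$. A word $x\geq u$ satisfies $x\vee a=v$ if and
only if $x_i=v_i$ whenever $a_i<v_i$, and $u_i\leq x_i\leq v_i$ whenever $a_i=v_i$. These
words form an interval of $L$ with greatest element $v$, in which only the letters in the
support of $a$ can vary. Removing $v$ leaves $U(u,a,v)$, so (T2) holds. Apply
Proposition~\ref{prop:induction} and~\eqref{equ:hall}.
\end{proof}

\subsection{Polymatroids, arrangements, and monomial ideals}

\paragraph{Polymatroids.}
A \emph{$d$-polymatroid} is an integer-valued, weakly increasing, submodular rank function on
the subsets of a finite set, vanishing on the empty set and at most $d$ on singletons. A
\emph{flat} is a subset whose rank increases whenever an element is added. Matroids are the
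case $d=1$.

\begin{Corollary}
If a $d$-polymatroid has $N$ flats, then its lattice of flats $S$ satisfies
$\beta(S)\leq N^{e'(d)}$.
\end{Corollary}

\begin{proof}
An atom is the closure of a singleton. By submodularity, joining with it increases the rank by
at most $d$. The rank increases strictly along chains of flats, so the defect is at most $d$,
and Theorem~\ref{thm:defect} applies.
\end{proof}

\paragraph{Subspace arrangements.}
Let $\mathcal{A}$ be a finite set of proper linear subspaces of $\mathbb{R}^n$, and let $M$ be
the complement of their union. Let $S$ be the lattice of their intersections, including
$\mathbb{R}^n$, ordered by reverse inclusion. The formula of Goresky and
MacPherson~\cite[Part~III]{GM88} states that
\[
    \widetilde H^i(M;\K)\simeq\bigoplus_{v\in S,\ v>\hat0}
    \widetilde H_{\operatorname{codim}(v)-2-i}\big((\hat0,v);\K\big).
\]

\begin{Corollary}
If the subspaces of $\mathcal{A}$ have codimension at most $d$ and $\#S=N$, then
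\[
    \sum_{i\geq0}\dim H^i(M;\K)\leq N^{e'(d)}.
\]
\end{Corollary}

\begin{proof}
The left side is $\beta(S)$. An atom of $S$ is a member of $\mathcal{A}$, and intersecting
with it lowers the dimension by at most $d$. So $S$ has defect at most $d$.
\end{proof}

\paragraph{Monomial ideals.}
Let $I$ be a proper monomial ideal of $\K[x_1,\dots,x_n]$. Its \emph{lcm-lattice} $S$ consists
of the least common multiples of the sets of minimal generators of $I$, including $1$, ordered
by divisibility. Gasharov, Peeva, and Welker~\cite[Theorem~2.1]{GPW99} prove that, for
$i\geq1$, the $i$-th Betti number of $\K[x_1,\dots,x_n]/I$ in multidegree
$v\in S\setminus\{1\}$ is $\dim\widetilde H_{i-2}((\hat0,v);\K)$. It vanishes in all other
multidegrees.

\begin{Corollary}
Suppose that each minimal generator of $I$ involves at most $d$ variables, with arbitrary
exponents, and that the lcm-lattice of $I$ has $N$ elements. Then the minimal free resolution
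of $\K[x_1,\dots,x_n]/I$ has total rank at most $N^{e(d)}$.
\end{Corollary}

\begin{proof}
The total rank is $\beta(S)$. Exponent vectors identify $S$ with a join-closed set of cliffs
whose atoms are the minimal generators. Apply Theorem~\ref{thm:cliffs}.
\end{proof}

\paragraph{Arbitrary lattices.}
By Theorem~\ref{thm:defect}, if a lattice with $N\geq2$ elements has M\"obius number at least
$N^K$ in absolute value, then both it and its dual have defect at least $2^{K/120-1}$. Whether
the exponent in Theorem~\ref{thm:defect} can be made independent of $d$ remains open. A
positive answer would give a polynomial bound for all lattices.

\end{document}
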